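\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title{When Does the Principal Benefit from Bias?\\ A Sharp Threshold for Delegation with Information Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent must exert costly effort to learn the state before he takes a decision for a principal. \citet{BG} show that a slightly biased agent can serve the principal better than an unbiased one. They assume quadratic losses, a symmetric state distribution, and a condition on the cost of effort. I drop the first two assumptions and replace the third by a sharp threshold. With quadratic losses, bias helps under every state distribution if the odds of learning the state have elasticity above one with respect to the return from learning. If this elasticity never exceeds one, and the density is log-concave or symmetric and single-peaked, then no constant bias of any size helps. For log-concave densities and arbitrary costs, I also characterize the jointly optimal agent and delegation set.
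\end{abstract}

\section{Introduction}

Whoever delegates a decision chooses whom to appoint and how much latitude to grant. If the agent already knows the state, as in \citet{Holmstrom}, the first choice is easy, since an agent who shares the principal's preferences delivers her first best. The choice is harder if the agent must work to learn the state. Because he bears the cost, even an unbiased agent works less than the principal would like.

\citet{BG} show that bias can then be valuable. In their model, the agent (he) learns the state with probability $e$ at cost $c(e)$, after the principal (she) has fixed the set of permitted decisions. Let $e_0$ be the effort of an unbiased agent with full discretion. Their Theorem~3 assumes quadratic losses, a symmetric state distribution, and
\begin{equation}\label{eq:BG}
\frac{c'(e_0)}{c''(e_0)}>1-e_0 .
\end{equation}
It concludes that a small constant bias is strictly better than none. The theorem leaves open whether these hypotheses are needed, and it never identifies an unbiased agent as the right choice.

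Theorem~\ref{thm:small} determines the effect of a small bias without symmetry, quadratic losses, or constant bias. If a gap in the delegation set is optimal for an unbiased agent, or if bias has a first-order effect on the return from learning, then a small bias in one direction helps. Otherwise, the answer depends on whether $c'(e_0)/c''(e_0)$ lies above or below an explicit threshold, which is always strictly less than $1-e_0$. With quadratic losses and constant bias, the condition for a benefit is
\begin{equation}\label{eq:new}
\frac{c'(e_0)}{c''(e_0)}>e_0(1-e_0).
\end{equation}
It says that the odds $e/(1-e)$ respond more than proportionally to the return from learning. In Ball and Gao's running example, \eqref{eq:BG} requires a cost parameter below $1/12$, whereas \eqref{eq:new} always holds.

I then allow a constant bias of any size, with quadratic losses. Theorem~\ref{thm:joint} solves the joint choice of agent and delegation set for every log-concave density and every cost function. The principal either gives full discretion to an unbiased agent, or gives a biased agent a set with a single gap, which excludes both players' ex ante favorite decisions. Theorem~\ref{thm:global} gives a global converse to \eqref{eq:new}. If the elasticity of the odds is at most one at all efforts above $e_0$, and the density is log-concave or symmetric and single-peaked, then every nonzero bias strictly hurts. As a consequence, I identify exactly the utilities and costs for which an unbiased agent is best under all such densities.

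Section~\ref{sec:model} describes the model, and Section~\ref{sec:opt} sets up the players' problems. Section~\ref{sec:small} treats small biases and Section~\ref{sec:large} treats biases of any size. Section~\ref{sec:conc} concludes. The proofs are collected in Appendix~\ref{sec:proofs}.

\subsection{Related literature}

The model is that of \citet{BG}, who combine the learning technology of \citet{Szalay} with the preferences of \citet{KK}.\footnote{References to numbered results of Ball and Gao follow arXiv:2311.11526.} Szalay shows that \eqref{eq:BG} makes a gap optimal for an unbiased agent. Ball and Gao shift this gap along with the bias, and the first part of Theorem~\ref{thm:small} extends their argument. The lower threshold \eqref{eq:new} comes from cases in which an unbiased agent is given no gap, so that bias and the gap pay only when introduced together. \citet{Semenov} uses a gap to correct an uninformed agent's decision when the probability of being informed is exogenous.

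For the results on large biases, I use the forward-bias function of \citet{AM} and the representation of the principal's payoff through the agent's indirect utility \citep{KM,KK}. The verification argument in Lemma~\ref{lem:cap} is in the spirit of \citet{AB} and \citet{Kleiner}. I also use a bound of \citet{Fradelizi} on log-concave densities.

In \citet{DS} and \citet{BW}, a difference in preferences directly raises the agent's interest in information. The second part of Theorem~\ref{thm:small} is an instance of that effect. Misalignment can also help under communication \citep{CK,ASS} and under flexible learning \citep{IMSS}, through channels that do not rely on forbidding decisions.

\section{Model}\label{sec:model}

\subsection{Delegation setting}

The state $\theta$ has distribution function $F$ and a continuous, strictly positive density $f$ on $\Theta=[\lo,\hi]$. Set $f=0$ outside $\Theta$. The mean is $\mu$ and the variance is $\sigma^2$.

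The principal commits to a nonempty closed delegation set $D\subseteq\R$.\footnote{The agent only ever uses a bounded part of $D$, so this is equivalent to offering a compact set.} The agent privately chooses effort $e\in[0,1)$ at cost $c(e)$. With probability $e$, independently of the state, he learns $\theta$. Otherwise he learns nothing. He then picks a decision $y\in D$, resolving indifference in the principal's favor. The function $c$ is twice continuously differentiable, with $c(0)=c'(0)=0$, $c''>0$ on $(0,1)$, and $c'(e)\to\infty$ as $e\uparrow1$.

\subsection{Decision preferences}

The players' utilities are
\[
u_P(y,\theta)=\theta y+a(y),\qquad u_A(y,\theta)=(\theta+\beta h(\theta))y+a(y).
\]
The function $a$ is twice continuously differentiable with $a''<0$, and the range $I$ of $-a'$ contains $\Theta$. The function $h$ is continuously differentiable with $\E[h(\theta)]=1$. The \emph{bias} $\beta$ may have either sign, provided that $\theta+\beta h(\theta)\in I$ for all $\theta\in\Theta$. Each bias function allowed by Ball and Gao has the form $\beta h$. I do not impose their Assumptions A1--A3. The bias is \emph{constant} if $h\equiv1$, and losses are \emph{quadratic} if $a(y)=-y^2/2$.

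For $t\in I$, let $\phi(t)=\max_y\,[ty+a(y)]$ and let $y_P(t)$ be the maximizer. Then $\phi'=y_P$, and $y_P'$ is continuous and positive. I write $\wedge$ for the minimum, $\vee$ for the maximum, and $x_+=x\vee0$.

\section{The players' optimization problems}\label{sec:opt}

\subsection{Agent's problem}

Given $D$ and $\beta$, let $u_{A,1}$ and $u_{A,0}$ be the agent's expected decision utilities when he is informed and uninformed. His return from learning is $\Delta_A=u_{A,1}-u_{A,0}\ge0$. He chooses effort $\hat e(\Delta_A)$, where $\hat e=(c')^{-1}$. At effort $e$, the elasticity of the odds $\hat e/(1-\hat e)$ with respect to the return is
\[
\eta(e)=\frac{c'(e)}{e(1-e)c''(e)}.
\]

\subsection{Principal's problem}

Define $u_{P,1}$ and $u_{P,0}$ analogously. The principal's payoff and value are
\[
U_P(D;\beta)=u_{P,0}+\hat e(\Delta_A)(u_{P,1}-u_{P,0}),\qquad V(\beta)=\sup_D U_P(D;\beta).
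\]
Say that \emph{bias helps} if $V(\beta)>V(0)$ for some $\beta$. Say that \emph{small bias helps} if this holds for all sufficiently small $\beta$ of at least one sign. \emph{Small bias hurts} if $V(\beta)<V(0)$ for all sufficiently small $\beta\ne0$.

\section{Small bias}\label{sec:small}

\subsection{Unbiased-agent benchmark}

An unbiased agent with full discretion has return $\Delta_0=\E[\phi(\theta)]-\phi(\mu)>0$. He chooses effort $e_0=\hat e(\Delta_0)$ and gives the principal $U^0=\phi(\mu)+e_0\Delta_0$. A marginal increase in his return is worth
\[
\lambda=\Delta_0\,\hat e'(\Delta_0)=\frac{c'(e_0)}{c''(e_0)}
\]
to her. For $q\ge0$, the largest set that imposes a loss of $q$ on an uninformed agent is
\[
D(\beta,q)=\{y:(\mu+\beta)y+a(y)\le\phi(\mu+\beta)-q\}.
\]
If $q>0$, this is the real line with one gap. The \emph{gap condition} is that
\begin{equation}\label{eq:G}
U_P(D(0,q);0)\ge U^0\quad\text{for some }q>0.\tag{G}
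\end{equation}
The next lemma combines the existence result of \citet[Lemma~1]{BG} with the analysis of \citet{Szalay}.

\begin{lem}[Benchmark]\label{lem:bench}
An optimal delegation set exists for each $\beta$. Let $\beta=0$. If \eqref{eq:G} holds, then $D(0,q)$ is optimal for some $q>0$. If \eqref{eq:G} fails, then $V(0)=U^0$ and every optimal set contains $y_P(\Theta)$.
\end{lem}

\subsection{The threshold}

Two statistics of the decision setting matter:
\[
S=\E\bigl[h(\theta)(y_P(\theta)-y_P(\mu))\bigr],\qquad
R=\frac{\E[h(\theta)^2y_P'(\theta)]}{y_P'(\mu)}>0 .
\]
The first is the derivative in $\beta$, at zero, of the return from learning under full discretion. Define
\[
Q(x)=\frac{x^2}{1-e_0-x}-R(e_0-x)\quad\text{for }0\le x<1-e_0,
\]
and $Q(x)=+\infty$ for $x\ge1-e_0$. On $[0,1-e_0)$, the function $Q$ increases strictly from $-Re_0$ to $+\infty$. Let $\lambda^*\in(0,1-e_0)$ be its root.

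\begin{thm}[Small bias]\label{thm:small}\leavevmode
\begin{enumerate}
\item If \eqref{eq:G} holds, there is $\delta>0$ such that $V(\beta)\ge V(0)+\delta|\beta|$ for all sufficiently small $\beta$ of at least one sign.
\item If \eqref{eq:G} fails and $S\ne0$, the same is true for $\beta$ with the sign of $S$.
\item If \eqref{eq:G} fails and $S=0$, then
\[
\lim_{\beta\to0}\frac{V(\beta)-V(0)}{\beta^2}=\frac{y_P'(\mu)}{2}\,Q(\lambda).
\]
Thus small biases of both signs help if $\lambda>\lambda^*$, and small bias hurts if $\lambda<\lambda^*$.
\end{enumerate}
\end{thm}

Small bias therefore helps in every decision setting with $\lambda>\lambda^*$, and in particular under \eqref{eq:BG}. With quadratic losses and constant bias, $S=0$ and $R=1$, so $\lambda^*=e_0(1-e_0)$. If $F$ is also symmetric, then $V$ is even. This gives the following.

\begin{cor}[Quadratic losses]\label{cor:quad}
Let losses be quadratic and the bias constant. If $\eta(e_0)>1$, then small bias helps. If in addition $F$ is symmetric, small biases of both signs help. If $\eta(e_0)<1$, then small bias helps if and only if \eqref{eq:G} holds.
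\end{cor}

To see where the threshold comes from, measure losses as squared errors. A gap of small radius $r$ around the agent's ex ante favorite decision raises his return by about $r^2$. His uninformed decision then misses the principal's target by $r-\beta$, and most of his informed decisions miss by $\beta$. Her gain is approximately
\[
\lambda r^2-(1-e_0)(r-\beta)^2-e_0\beta^2 .
\]
With no bias, the gap costs her $(1-e_0)r^2$, which leads to \eqref{eq:BG}. The bias $\beta=(1-e_0)r$ spreads the distortion over both outcomes and cuts the cost to $e_0(1-e_0)r^2$, which leads to \eqref{eq:new}. The proof shows that no other delegation set does better to second order.

For example, take Szalay's cost function, with $c'(e)=-\kappa\log(1-e)$. With squared-error losses, \eqref{eq:BG} holds only for $\kappa<\sigma^2$. But $\eta(e)=-\log(1-e)/e>1$, so small bias helps for every $\kappa$ and every $F$.

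Ball and Gao expect the benefit to survive if success reveals the state imperfectly, and it does. With constant bias, a noisy signal only replaces $F$ by the distribution of the posterior mean. The lower bounds in Theorem~\ref{thm:small} use the density only to rule out an atom at $\mu$. They therefore hold for every signal that almost surely moves the mean, with $\Delta_0$, $S$, and $R$ computed from the new distribution.

\section{Bias of any size}\label{sec:large}

Except in Corollary~\ref{cor:class}, this section assumes quadratic losses and constant bias. Translate the state so that $\mu=0$. Double all payoffs, including $c$, and drop terms that do not depend on the decision. Then
\[
u_P=-(y-\theta)^2,\qquad u_A=-(y-\theta-\beta)^2,\qquad c'(e_0)=\sigma^2,\qquad U^0=-(1-e_0)\sigma^2 .
\]
This rescaling does not affect $e_0$ or $\eta$. Call $(\beta,D)$ a \emph{benchmark pair} if $\beta=0$ and $D\supseteq\Theta$.

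Write $D=\beta+Z$. The informed agent picks a point $z(\theta)$ of $Z$ nearest to $\theta$, and the uninformed agent picks a point $z_0$ nearest to $0$. Let
\[
r=|z_0|,\qquad m=\E[z(\theta)-\theta],\qquad L=\E[(z(\theta)-\theta)^2].
\]
The return from learning, and the principal's losses from an uninformed and an informed agent, are
\begin{equation}\label{eq:losses}
\Delta_A=\sigma^2+r^2-L,\qquad P_0=\sigma^2+(z_0+\beta)^2,\qquad P_1=L+2\beta m+\beta^2 .
\end{equation}
Her payoff is $-(1-e)P_0-eP_1$, where $e=\hat e(\Delta_A)$.

\subsection{Optimal agent and delegation set}

For a given positive bias, \citet[Theorem~1]{BG} show under their Assumptions A1--A3 that an optimal set is hollow, an interval, or high-point. When the principal chooses a biased agent optimally, only the hollow form occurs. For $0\le r\le k$, let
\[
Z_{r,k}=(-\infty,-r]\cup[r,k],\qquad
\Gamma(r,k)=e\bigl[\sigma^2-(L-m^2)-(1-e)(r+m)^2\bigr],
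\]
where $m$, $L$, and $e$ are evaluated at $Z_{r,k}$.

\begin{thm}[Optimal pairs]\label{thm:joint}
Let $f$ be log-concave. Some pair $(\beta,D)$ maximizes $U_P$. Every maximizer other than a benchmark pair has $\beta\ne0$ and $e>e_0$. If $\beta>0$, it induces almost surely the same decisions as $\beta+Z_{r,k}$, for some $r$ and $k$ with
\[
0<\beta=(1-e)r-em<r\le k .
\]
The case $\beta<0$ is the mirror image. Bias helps if and only if $\Gamma(r,k)>e_0\sigma^2$ for some $0<r\le k$, under the distribution of $\theta$ or of $-\theta$.
\end{thm}

The formula for $\beta$ says that the expected decision equals the expected state. Since $\beta<r$, the gap $(\beta-r,\beta+r)$ contains the principal's ex ante favorite decision as well as the agent's. She could choose a bias large enough to make the punishment for failure costless to herself, but she never wants to.

\subsection{When an unbiased agent is best}

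Call $f$ \emph{regular} if it is log-concave, or symmetric and (weakly) single-peaked. Let
\[
K(e)=\frac{(1-e)c'(e)}{e}
\]
be the ratio of marginal cost to the odds of success. Since $(\log K)'=(1/\eta-1)/(e(1-e))$, the derivative $K'$ has the sign of $1-\eta$.

\begin{thm}[No benefit from bias]\label{thm:global}
Let $f$ be regular.
\begin{enumerate}
\item Suppose that $K(e)\ge K(e_0)$ for all $e>e_0$, as is the case if $\eta\le1$ on $[e_0,1)$. Then $V(\beta)<V(0)=U^0$ for every $\beta\ne0$.
\item Suppose that $c$ is three times continuously differentiable near $e_0$. Then small bias helps if $\eta(e_0)>1$ or \eqref{eq:G} holds, and small bias hurts otherwise.
\end{enumerate}
\end{thm}

In particular, if $f$ is regular and $\eta$ is nonincreasing, then \eqref{eq:new} is necessary and sufficient for any bias to help. For another example, let $c'(e)=\kappa e/(1-e)^p$ with $p>0$. Then $1/\eta(e)=1+(p-1)e$, so bias helps if and only if $p<1$. Neither $\kappa$ nor the regular density matters.

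The proof rests on an identity. Let $n=(1-e)z_0+em$. For every pair that induces effort $e>0$,
\begin{equation}\label{eq:identity}
\begin{aligned}
U_P-U^0={}&e^2[K(e_0)-K(e)]-\frac{\sigma^2}{e_0}(e-e_0)^2-(\beta+n)^2\\
&-e^2(L-m^2)-2e(1-e)(L-z_0m).
\end{aligned}
\end{equation}
The three middle terms are nonpositive. Regularity is used to sign the last term.

Theorems~\ref{thm:small} and \ref{thm:global} together classify the utilities and costs under which bias never helps.

\begin{cor}[Classification]\label{cor:class}
Fix any $a$ and $c$ as in Section~\ref{sec:model}, and let the bias be constant. The following are equivalent.
\begin{enumerate}
\item For every regular density, $V(\beta)<V(0)$ for all $\beta\ne0$.
\item For every uniform density, $V$ has a local maximum at $0$.
\item The function $a$ is a quadratic polynomial, and $\eta\le1$ on $(0,1)$.
\end{enumerate}
\end{cor}

Neither symmetry nor single-peakedness alone can replace regularity.

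\begin{prop}[Irregular densities]\label{prop:irr}
For every cost function, bias helps under some symmetric density and under some decreasing density.
\end{prop}

\section{Conclusion}\label{sec:conc}

Bias and a gap in the delegation set are complements, and the two can be worthwhile together when neither is worthwhile alone. With quadratic losses, the dividing line is a unit elasticity of the odds of learning the state.

Two cases remain open. Part~3 of Theorem~\ref{thm:small} does not sign the effect when $\lambda=\lambda^*$, and I resolve that case only under the hypotheses of Theorem~\ref{thm:global}. Also, the results on large biases use the translation invariance of quadratic losses. They do not identify the best agent when the bias varies with the state.

\appendix
\section{Proofs}\label{sec:proofs}

Call $t=\theta+\beta h(\theta)$ the informed agent's \emph{type}. The uninformed agent's type is $t_0=\mu+\beta$. Let $y_D(t)$ be the choice of type $t$ from $D$, and define
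\[
\ell_D(t)=\phi(t)-\max_{y\in D}[ty+a(y)],\qquad w_D(t)=y_D(t)-y_P(t).
\]
By the envelope theorem, $\ell_D$ is locally Lipschitz and $\ell_D'=-w_D$ almost everywhere. Write $q=\ell_D(t_0)$ and $L=\E[\ell_D(t)]$. Let $w_0$ be the uninformed decision minus $y_P(t_0)$.

\subsection{Proof of Lemma \ref{lem:bench}}\label{sec:pfbench}

Let $\beta$ range over a compact set of admissible values. All states and types then lie in a compact interval $\Theta'\subset I$. As $|y|\to\infty$, we have $ty+a(y)\to-\infty$ uniformly in $t\in\Theta'$. Hence there is a compact set $Y_0$ such that any $D$ disjoint from $Y_0$ is strictly worse than $\{y_P(\mu)\}$. There is also a compact interval $Y\supseteq y_P(\Theta')$ that contains every choice from any $D$ that meets $Y_0$. We may therefore restrict attention to closed subsets of $Y$.

These sets form a compact space under the Hausdorff metric, and $\ell_D(t)$ is jointly continuous in $(D,t)$. Thus $\Delta_A$ is continuous in $D$. A limit of optimal choices is optimal, so the tie-breaking rule and Fatou's lemma make $u_{P,0}$ and $u_{P,1}$ upper semicontinuous. An optimal set therefore exists.

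For $\beta=0$,
\[
U_P(D;0)=\phi(\mu)-q+\Delta_A\hat e(\Delta_A),\qquad \Delta_A=\Delta_0+q-L .
\]
This is continuous in $D$ and strictly decreasing in $L$. We have $D\subseteq D(0,q)$, and enlarging $D$ to $D(0,q)$ preserves $q$ and weakly lowers $L$. So $D(0,q)$ is optimal whenever $D$ is. If \eqref{eq:G} holds, some $q>0$ is therefore optimal. If \eqref{eq:G} fails, every optimal set has $q=0$, hence $L=0$, and so contains $y_P(\Theta)$. \qed

\subsection{Proof of Theorem \ref{thm:small}}\label{sec:pfsmall}

Throughout, $|\beta|$ is small enough that $1+\beta h'>0$, and $Y$ is as in Section~\ref{sec:pfbench}.

\paragraph{Part 1.} Let $D(0,q)$ be optimal at $\beta=0$, with $q>0$, and let $e^*$ be the effort it induces. Since $V(0)>\phi(\mu)$, we have $e^*>0$. Offer $D(\beta,q)$ to the agent with bias $\beta$. By the implicit function theorem, the endpoints $y^-(\beta)<y^+(\beta)$ of its gap are continuously differentiable.

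Fix $\theta<\mu$. For all small $\beta$, the agent's choice in state $\theta$ is $y_P(t)\wedge y^-(\beta)$. This choice is continuous at $\beta=0$, and his payoff is differentiable there. (If $y_P(\theta)=y^-(0)$, the payoff is $\phi(t)+O(\beta^2)$.) The case $\theta>\mu$ is symmetric. His payoff is Lipschitz in $\beta$, uniformly in $\theta$. By dominated convergence, $u_{A,1}$ is differentiable and $\E[h(\theta)y_D(t)]$ is continuous at $\beta=0$. Hence $\Delta_A=u_{A,1}-\phi(t_0)+q$ and $u_{P,1}=u_{A,1}-\beta\E[h(\theta)y_D(t)]$ are differentiable there.

The uninformed agent takes the endpoint that the principal prefers, so
\[
u_{P,0}=\phi(t_0)-q-\beta\,\frac{y^+(\beta)+y^-(\beta)}2+|\beta|\,\frac{y^+(\beta)-y^-(\beta)}2 .
\]
It follows that, for some constant $d$,
\[
U_P(D(\beta,q);\beta)=V(0)+d\beta+(1-e^*)\frac{y^+(0)-y^-(0)}2|\beta|+o(\beta).
\]
Choose the sign of $\beta$ so that $d\beta\ge0$.

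\paragraph{Part 2.} Let $\rho=y_P'(\mu)$. Use $u_P=u_A-\beta hy$ and expand $\phi$ to second order. This gives
\begin{equation}\label{eq:three}
\begin{aligned}
u_{P,0}&=\phi(\mu)-\tfrac12\rho\beta^2-q-\beta w_0+o(\beta^2),\\
u_{P,1}&=\E[\phi(\theta)]-\tfrac12\rho R\beta^2-L-\beta\E[h(\theta)w_D(t)]+o(\beta^2),\\
\Delta_A&=\Delta_0+S\beta+\tfrac12\rho(R-1)\beta^2+q-L+o(\beta^2),
\end{aligned}
\end{equation}
where the remainders do not depend on $D$. As a function of $(u_{P,0},u_{P,1},\Delta_A)$, the payoff $U_P$ is differentiable at $(\phi(\mu),\E[\phi(\theta)],\Delta_0)$, with gradient $(1-e_0,e_0,\lambda)$. For $D=\R$, we get $U_P=U^0+\lambda S\beta+o(\beta)$. Since $V(0)=U^0$, part~2 follows.

\paragraph{Part 3: expansion.} By Taylor's theorem, $\ell_D(t)=-\frac12a''(\xi)w_D(t)^2$ for some $\xi$ between $y_P(t)$ and $y_D(t)$. So there is a constant $C$ such that $w_D^2\le C\ell_D$ on $\Theta'$ for all $D\subseteq Y$. Also, $q=(1+o(1))w_0^2/(2\rho)$ as $(\beta,q)\to0$.

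I claim that, uniformly over $D\subseteq Y$,
\begin{equation}\label{eq:avg}
\E[h(\theta)w_D(t)]=o(\sqrt L)\quad\text{as }(\beta,L)\to0 .
\end{equation}
Let $g$ be continuously differentiable on $\Theta$ and zero at both endpoints. Integrating by parts,
\[
\int_\Theta g\,(1+\beta h')\,w_D(t)\de\theta=\int_\Theta g'\,\ell_D(t)\de\theta .
\]
By the Cauchy--Schwarz inequality,
\[
\bigl|\E[h(\theta)w_D(t)]\bigr|\le\frac{\|g'\|_\infty}{\min_\Theta f}\,L+\bigl\|hf-g(1+\beta h')\bigr\|_2\sqrt{\frac{CL}{\min_\Theta f}} .
\]
We can choose $g$ to make $\|hf-g\|_2$ arbitrarily small, which proves \eqref{eq:avg}.

Now let $S=0$. By \eqref{eq:avg}, $\beta\E[h(\theta)w_D(t)]=o(\beta^2+L)$. So, as $(\beta,q,L)\to0$, \eqref{eq:three} gives
\begin{equation}\label{eq:expand}
\begin{aligned}
U_P-U^0={}&-\frac\rho2\bigl[1-e_0+\lambda+R(e_0-\lambda)\bigr]\beta^2-(1-e_0)\beta w_0\\
&-\frac{1-e_0-\lambda}{2\rho}\,w_0^2-(e_0+\lambda)L+o(\beta^2+w_0^2+L).
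\end{aligned}
\end{equation}

\paragraph{Part 3: lower bound.} Fix $\gamma>0$ and offer $D(\beta,\rho\gamma^2\beta^2/2)$. By tie-breaking, $w_0=-\rho\gamma\beta+o(\beta)$. The gap has width $O(\beta)$. Both $w_D(t)$ and $\ell_D(t)$ vanish unless $y_P(t)$ lies in the gap, and the probability of this event tends to zero. Hence $L=o(\beta^2)$ and $\E[h(\theta)w_D(t)]=o(\beta)$, so \eqref{eq:avg} is not needed here. By \eqref{eq:expand}, $2(U_P-U^0)/(\rho\beta^2)$ converges to
\begin{equation}\label{eq:gamma}
2(1-e_0)\gamma-(1-e_0-\lambda)\gamma^2-(1-e_0+\lambda)-R(e_0-\lambda).
\end{equation}
If $\lambda\ge1-e_0$, this is unbounded above in $\gamma$. Otherwise, it is maximized at $\gamma=(1-e_0)/(1-e_0-\lambda)$, where it equals $Q(\lambda)$.

\paragraph{Part 3: upper bound.} Let $D_\beta\subseteq Y$ be optimal for $\beta$. Uniformly over $D\subseteq Y$, each of $u_{A,i}$ and $u_{P,i}$ is within $O(\beta)$ of its value at $\beta=0$. So $U_P(\cdot;\beta)$ converges uniformly to the continuous function $U_P(\cdot;0)$. Every limit point of $D_\beta$ as $\beta\to0$ is therefore optimal for an unbiased agent. Since \eqref{eq:G} fails, Lemma~\ref{lem:bench} implies that $q\to0$ and $L\to0$. Thus \eqref{eq:expand} applies to $D_\beta$.

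We may assume $\lambda<1-e_0$. Bound the remainder in \eqref{eq:expand} by $\varepsilon(\beta^2+w_0^2+L)$, with $\varepsilon$ small enough that the coefficients on $w_0^2$ and $L$ stay negative. Maximize over $w_0\in\R$ and $L\ge0$, divide by $\beta^2$, and let $\varepsilon\downarrow0$. The resulting bound is $\rho/2$ times the maximum of \eqref{eq:gamma}, which is $\rho Q(\lambda)/2$. \qed

\subsection{Proof of Theorem \ref{thm:joint}}

From here on, I use the notation and units of Section~\ref{sec:large}. Let $\ell(s)=\operatorname{dist}(s,Z)^2$, so that $\ell'(s)=2(s-z(s))$ almost everywhere. By the triangle inequality,
\begin{equation}\label{eq:tent}
\ell(s)\ge(r-|s|)_+^2 .
\end{equation}
Let $Z_r=(-\infty,-r]$. For $x<\hi$, let
\[
M(x)=\E[\theta-x\mid\theta\ge x]=\int_0^{\hi-x}\frac{1-F(x+u)}{1-F(x)}\de u .
\]
If $f$ is log-concave, then so is $1-F$ \citep{BB}, and the integrand is nonincreasing in $x$. Hence $M$ decreases continuously and strictly from $+\infty$ to $0$.

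The proof uses two lemmas, which are proved in the next two subsections.

\begin{lem}[Effort]\label{lem:effort}
For any density, a non-benchmark pair with $U_P\ge U^0$ satisfies $e>e_0$, $L<r^2$, and $P_1<\sigma^2\le P_0$.
\end{lem}

\begin{lem}[Gap and cap]\label{lem:cap}
Let $f$ be log-concave. Fix $r>0$ and $x<\hi$. Consider minimizing $L+2M(x)m$ over closed sets $Z$ with $\operatorname{dist}(0,Z)=r$.
\begin{enumerate}
\item If $-r\le x\le0$, then $Z_r$ is a minimizer.
\item If $x\ge0$, then $Z_{r,r\vee x}$ is a minimizer. If $x\ge r$, all minimizers have the same function $\ell$ on $\Theta$.
\end{enumerate}
\end{lem}

\paragraph{Reduction to hollow sets.} Take a non-benchmark pair $(\beta,\beta+Z)$ with $U_P\ge U^0$. After reflecting if necessary, assume $\beta\ge0$. By Lemma~\ref{lem:effort}, $r>0$ and $P_1<P_0$. Any change that weakly lowers $P_0$ and $P_1$ and weakly raises $\Delta_A$ is therefore an improvement, and it is strict if $P_0$ or $P_1$ falls strictly. Put $y_0=\beta-r$. Then $P_0\ge\sigma^2+y_0^2$. By \eqref{eq:tent}, Lemma~\ref{lem:effort}, and Jensen's inequality,
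\[
L(Z_{r,r\vee\hi})=\E[(r-|\theta|)_+^2]\le L<r^2\le\E[(\theta+r)_+^2]=L(Z_r).
\]

\emph{Case A: $L\le L(Z_{r,r})$.} By continuity, $L(Z_{r,k})=L$ for some $k\in[r,r\vee\hi]$. If $k\ge\hi$, then \eqref{eq:tent} shows that $Z$ and $Z_{r,k}$ have the same $\ell$ on $\Theta$, and hence the same $m$. If $k<\hi$, Lemma~\ref{lem:cap} with $x=k$ gives $m(Z_{r,k})\le m$, with equality only if the two sets have the same $\ell$ on $\Theta$. By \eqref{eq:losses}, replacing $Z$ with $Z_{r,k}$ preserves $\Delta_A$ and weakly lowers $P_0$ and $P_1$. If $\beta>0$, the improvement is strict unless the two sets induce the same decisions almost surely.

\emph{Case B: $L>L(Z_{r,r})$.} Write $L=\alpha L(Z_{r,r})+(1-\alpha)L(Z_r)$ with $\alpha\in(0,1)$. Both sets are minimizers in Lemma~\ref{lem:cap} for $x=0$, so
\begin{equation}\label{eq:mix}
m\ge\alpha\, m(Z_{r,r})+(1-\alpha)\,m(Z_r).
\end{equation}
For $s>0$, consider an agent with bias $y_0+s$. Average $P_1$ and $\Delta_A$ over the sets $Z_{s,s}$ and $Z_s$, with weights $\omega$ and $1-\omega$. The averages are, respectively,
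\begin{align*}
\Pi(s,\omega)={}&\E\bigl[((y_0-\theta)\wedge(y_0+s))^2\,\mathbf 1_{\theta<0}\bigr]\\
&+\E\bigl[\bigl((y_0-\theta)^2+4\omega s(y_0-\theta)+4\omega s^2\bigr)\mathbf 1_{\theta>0}\bigr],\\
X(s,\omega)={}&\E\bigl[((\theta+s)\wedge0)^2\bigr]+4\omega s\E[\theta_+].
\end{align*}
The original pair has $\Delta_A=X(r,\alpha)$ and, by \eqref{eq:mix}, $P_1\ge\Pi(r,\alpha)$. Choose
\[
s=(\alpha r)\vee(-y_0)\in(0,r],\qquad \omega=\alpha r/s\in(0,1],\qquad\beta'=y_0+s\in[0,\beta].
\]
We have $\omega s=\alpha r$, and $(u\wedge\beta')^2\le(u\wedge\beta)^2$ for every $u$. Therefore $X(s,\omega)\ge X(r,\alpha)$ and $\Pi(s,\omega)\le\Pi(r,\alpha)$. The last inequality is strict if $\beta>0$, because then $s<r$.

If $\omega<1$, then $\beta'=0$, so $\Pi(s,\cdot)=\sigma^2+s^2-X(s,\cdot)$. Raising $\omega$ to $1$ then raises $X$ and lowers $\Pi$. Whether or not $\omega<1$, the pair $(\beta',\beta'+Z_{s,s})$ has uninformed loss $\sigma^2+y_0^2\le P_0$, informed loss $\Pi(s,1)\le P_1$, and return $X(s,1)\ge\Delta_A$. It is an improvement, and a strict one if $\beta>0$.

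\paragraph{Existence.} It suffices to maximize over pairs $(\beta,\beta+Z_{r,k})$ with $\beta\ge0$, $0\le r\le k\le r\vee\hi$, and $U_P\ge U^0$, and over the mirror-image family. The first family includes a benchmark pair, and $U_P$ is continuous in $(\beta,r,k)$ on it. All its members have $P_1<\sigma^2$. Decisions in positive and negative states differ by at least $2r$, so this inequality bounds $r$, and then it bounds $\beta$. The family is thus compact, as is the mirror-image family.

\paragraph{Properties of maximizers.} If a maximizer has $\beta=0$, then \eqref{eq:G} fails by Theorem~\ref{thm:small}, and the maximizer is a benchmark pair by Lemma~\ref{lem:bench}. If it has $\beta>0$, then $e>e_0$ by Lemma~\ref{lem:effort}, and the reduction shows that it induces the same decisions as some $\beta+Z_{r,k}$.

Hold $Z$ and $z_0=-r$ fixed and vary $\beta$. Effort does not change. By \eqref{eq:losses}, the payoff is uniquely maximized at $\beta=(1-e)r-em$, where it equals $\Gamma(r,k)-\sigma^2$. Letting the tie be broken afresh can only raise this payoff. So the maximizer has this value of $\beta$. Since $|m|\le\sqrt L<r$, we get $\beta<r$.

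If bias helps, then $\max V>U^0$, so the maximizer satisfies $\Gamma(r,k)>e_0\sigma^2$. Conversely, this inequality for some $(r,k)$ gives $\max V>U^0$. It remains to note that, for any density,
\begin{equation}\label{eq:beat}
\text{bias helps whenever some pair has }U_P>U^0 .
\end{equation}
Indeed, if \eqref{eq:G} fails, then $V(0)=U^0$. If \eqref{eq:G} holds, Theorem~\ref{thm:small} applies. \qed

\subsection{Proof of Lemma \ref{lem:effort}}

Since $P_0\ge\sigma^2$ and $P_1\ge0$, we have $U_P\le-(1-e)\sigma^2$. So $e\ge e_0$. If $e=e_0$, then $P_1=0$, which means that $z(\theta)=\theta-\beta$ almost surely. Then $Z\supseteq\Theta-\beta$. For interior $\theta$, the point $\theta-\beta$ can be nearest to $\theta$ only if $\beta=0$, so the pair is a benchmark pair. Hence $e>e_0$, and \eqref{eq:losses} gives $L<r^2$. Finally, $U_P>-\sigma^2\ge-P_0$ forces $P_1<\sigma^2$. \qed

\subsection{Proof of Lemma \ref{lem:cap}}

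Let $\tau=M(x)$, and define
\[
T(s)=\int_s^\infty(\theta-s-\tau)f(\theta)\de\theta .
\]
For $s<\hi$, this equals $(1-F(s))(M(s)-\tau)$. So $T$ is positive on $(-\infty,x)$, negative on $(x,\hi)$, and zero on $[\hi,\infty)$. Its derivative $T'=F+\tau f-1$ has bounded variation. With $g(s)=\exp(s/\tau)f(s)$, we have $\de T'=\tau\exp(-s/\tau)\de g$.

If the log-concave function $g$ has a maximizer $s<x$, then $g$ is nonincreasing on $[s,\infty)$, and
\[
T(s)\le g(s+\tau)\int_s^\infty(\theta-s-\tau)\exp(-\theta/\tau)\de\theta=0 .
\]
This is a contradiction. So $g$ is nondecreasing on $(-\infty,x]$, and it is strictly increasing on $[\lo,x]$ if $x>\lo$. It follows that $T_+=T\vee0$ is convex. Its second derivative is a nonnegative measure $\nu$. The support of $\nu$ is a compact subset of $(-\infty,x]$ that contains $[\lo,x]$ if $x>\lo$.

Let $T_-=T_+-T$, which is nonnegative and Lipschitz with support $[x,\hi]$. Integrating by parts,
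\begin{align*}
L+2\tau m&=\int(\ell-\tau\ell')f\de s=\int\ell\de T'=\int\ell\de\nu-\int T_-\de\ell'\\
&=\int\ell\de\nu+2\int T_-\de z-2\int T_-\de s .
\end{align*}
The last term does not depend on $Z$. The first is at least $\int(r-|s|)_+^2\de\nu$ by \eqref{eq:tent}. The second is nonnegative because $z$ is nondecreasing. Both bounds are attained if \eqref{eq:tent} binds on $(-\infty,x]$ and $z$ is constant on $(x,\hi)$. The set $Z_r$ has these properties when $-r\le x\le0$, and $Z_{r,r\vee x}$ has them when $x\ge0$.

If $x\ge r$, any minimizer must attain both bounds. Then \eqref{eq:tent} binds on $[\lo,x]$, so $x\in Z$. Since $z$ is constant on $(x,\hi)$, it equals $x$ there. This determines $\ell$ on $\Theta$. \qed

\subsection{Proof of Theorem \ref{thm:global}}

The main step is the following inequality, proved in the next subsection.

\begin{lem}[Regular densities]\label{lem:key}
Let $f$ be regular. If $r>0$, then $L-z_0m>0$. Moreover, there is $\delta>0$, depending only on $f$, such that $L-z_0m\ge\delta r^3$ whenever $0<r<\delta$.
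\end{lem}

First we verify \eqref{eq:identity}. By \eqref{eq:losses},
\begin{align*}
U_P+\sigma^2+(\beta+n)^2&=e\sigma^2-e(1-e)r^2-eL+e^2m^2+2e(1-e)z_0m\\
&=e(2-e)\sigma^2-e(1-e)\Delta_A\\
&\qquad-e^2(L-m^2)-2e(1-e)(L-z_0m).
\end{align*}
Since $\Delta_A=c'(e)$, we have $e(1-e)\Delta_A=e^2K(e)$. Since $K(e_0)=(1-e_0)\sigma^2/e_0$, we have
\[
e(2-e)\sigma^2=e^2K(e_0)+e_0\sigma^2-\frac{\sigma^2}{e_0}(e-e_0)^2 .
\]
Substituting these and $U^0+\sigma^2=e_0\sigma^2$ gives \eqref{eq:identity}.

\paragraph{Part 1.} Suppose that a non-benchmark pair has $U_P\ge U^0$. By Lemma~\ref{lem:effort}, $e>e_0$ and $r>0$. The first four terms in \eqref{eq:identity} are then nonpositive, and the last is negative by Lemma~\ref{lem:key}. This is a contradiction. Since $V(\beta)$ is attained, $V(\beta)<U^0=V(0)$ for every $\beta\ne0$.

\paragraph{Part 2.} By Theorem~\ref{thm:small}, we need only consider the case in which \eqref{eq:G} fails and $\eta(e_0)=1$. Suppose that $V(\beta)\ge U^0$ along a sequence of nonzero biases tending to zero. As shown in Section~\ref{sec:pfsmall}, the optimal sets have $r\to0$. By Lemma~\ref{lem:effort}, $r>0$ and
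\[
0<e-e_0\le\hat e(\sigma^2+r^2)-\hat e(\sigma^2)=O(r^2).
\]
The function $K$ is twice continuously differentiable near $e_0$, with $K'(e_0)=0$. So the first term in \eqref{eq:identity} is $O(r^4)$. The last term is at most $-2e(1-e)\delta r^3$. Hence $U_P<U^0$ far enough along the sequence, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:key}}

\paragraph{Log-concave densities.} I use the one-dimensional case of \citet[Theorem~4]{Fradelizi}: a log-concave density with mean zero satisfies
\begin{equation}\label{eq:frad}
\max f\le\exp(1)f(0).
\end{equation}
Reflect and rescale the state so that $z_0=-1$. We must bound $L+m$. Let $x$ solve $M(x)=1/2$. Since $x+1/2=\E[\theta\mid\theta\ge x]\ge0$, we have $x\ge-1/2$.

If $x\le0$, Lemma~\ref{lem:cap} bounds $L+m$ below by its value at $Z_1$, which is $\E[\theta(\theta+1)_+]$. This is the covariance of $\theta$ with a nondecreasing, nonconstant function of $\theta$, so it is positive.

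If $x>0$, Lemma~\ref{lem:cap} bounds $L+m$ below by its value at $Z_{1,k}$, where $k=1\vee x$. That value is
\[
-\int_0^1u(1-u)f(-u)\de u+\int_0^1\psi(u)f(u)\de u-\int_0^\infty u(1-u)f(k+u)\de u,
\]
where $\psi(u)=(1-u)(2-u)$. Since $\int_0^1u(1-u)\de u=1/6$,
\begin{equation}\label{eq:lower}
L+m\ge\int_0^1\psi f\de u-\frac16\sup_{[-1,0]}f-\frac16\sup_{[1,\infty)}f .
\end{equation}
There are two cases.

\begin{enumerate}
\item Suppose $f(1)\ge f(0)$. By log-concavity, $f\le f(0)$ on $[-1,0]$ and $f\ge f(0)$ on $[0,1]$. Since $\int_0^1\psi=5/6$, \eqref{eq:frad} and \eqref{eq:lower} give
\[
L+m\ge\frac{4-\exp(1)}6\,f(0).
\]

\item Suppose $f(1)<f(0)$. Then $f\ge f(1)$ on $[0,1]$ and $f\le f(1)$ on $[1,\infty)$. Since $\int_{1/2}^1\psi=1/6$, the integral over $[1/2,1]$ covers the last term of \eqref{eq:lower}. By \eqref{eq:frad},
\[
L+m\ge\int_0^{1/2}\psi f\de u-\frac{\exp(1)}6f(0).
\]
Let $g(u)=\exp(2u)f(u)$. If $g(1/2)<g(0)$, log-concavity gives $g\ge g(1/2)$ on $[0,1/2]$ and $g\le g(1/2)$ on $[1/2,\infty)$. Then
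\[
\int_0^\infty(u-\tfrac12)f(u)\de u\le g(\tfrac12)\int_0^\infty(u-\tfrac12)\exp(-2u)\de u=0,
\]
which contradicts $M(0)>M(x)=1/2$. So $g(1/2)\ge g(0)$, and therefore $f(u)\ge f(0)\exp(-2u)$ on $[0,1/2]$. An antiderivative of $\psi(u)\exp(-2u)$ is $-\frac12(1-u)^2\exp(-2u)$. Hence
\[
L+m\ge\delta_0f(0),\qquad\delta_0=\frac12-\frac{\exp(-1)}8-\frac{\exp(1)}6>0.5-0.0460-0.4531>0 .
\]
\end{enumerate}

The bound $\delta_0f(0)$ holds in both cases. Undoing the rescaling, we find that $L-z_0m>0$ for all $r>0$, and that
\begin{equation}\label{eq:cubic}
L-z_0m\ge\delta_0f(0)r^3\quad\text{if}\quad r/2<\E[\theta\mid\theta>0]\wedge\E[-\theta\mid\theta<0].
\end{equation}

\paragraph{Symmetric single-peaked densities.} Such a density is a mixture of uniform densities on intervals $[-s,s]$ with $s\le\hi$. For fixed $Z$ and $z_0$, the quantity $L-z_0m$ is linear in the density. It is positive for each component, and hence for the mixture. The components with $s>\hi/2$ have positive total weight. For each of them, \eqref{eq:cubic} gives $L-z_0m\ge\delta_0r^3/(2\hi)$ whenever $r<\hi/2$. This yields the cubic bound. \qed

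\subsection{Proof of Corollary \ref{cor:class}}

Statement 1 clearly implies statement 2. Assume statement 2. By Theorem~\ref{thm:small}, $S=0$ for every uniform density. That is, $\int_{\mu-s}^{\mu+s}y_P=2s\,y_P(\mu)$ whenever $[\mu-s,\mu+s]\subset I$. Differentiating in $s$ gives $y_P(\mu+s)+y_P(\mu-s)=2y_P(\mu)$. So the continuous function $y_P$ is affine, as is its inverse $-a'$. Thus $a$ is a quadratic polynomial and $I=\R$.

For such $a$, an affine change of the decision and a rescaling of payoffs give quadratic losses, without changing $\eta$. As the width of the uniform density varies, $e_0$ takes every value in $(0,1)$. Corollary~\ref{cor:quad} then gives $\eta\le1$, which is statement 3. Finally, statement 3 implies statement 1 by the same change of variables and Theorem~\ref{thm:global}. \qed

\subsection{Proof of Proposition \ref{prop:irr}}

By \eqref{eq:beat}, it suffices to find a pair with $U_P>U^0$. Fix a pair. Both $U_P$ and $U^0$ are continuous under weak convergence of mean-zero distributions on a bounded interval, provided that the informed agent's choice is almost surely unique under the limit. So it suffices to give examples with atoms that are limits of symmetric densities and of decreasing densities, respectively.

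\paragraph{Symmetric.} Let $\theta=\pm1$ with equal probability. Take $\beta=1/4$ and $D=\{-1,-d,1\}$, with $0<d<1/4$. The informed agent chooses $\theta$, and the uninformed agent chooses $-d$. So $P_1=0$, $P_0=1+d^2$, and $\Delta_A=1+d/2+d^2$. Thus $U_P-U^0=\hat e'(1)d/2+o(d)$, which is positive for small $d$.

\paragraph{Decreasing.} For large $H$, let $\xi$ be uniform on $[0,H]$ with probability $3/H^2$, and zero otherwise. Let $\theta=\xi-\E[\xi]$. Fix $\gamma\in(0,1)$, and take $\beta=\gamma H$ and $D=\{0\}\cup[2\beta,\infty)$. The agent chooses $0$ if he is uninformed or if $\theta<0$. He chooses $(\theta+\beta)\vee2\beta$ if $\theta>0$. As $H\to\infty$, we have $P_0=\sigma^2\to1$ and
\begin{align*}
P_1&\to3\int_0^1\bigl(\gamma\vee(2\gamma-u)\bigr)^2\de u\le12\gamma^2,\\
\Delta_A&\to3\int_0^1\bigl[(u+\gamma)^2-(\gamma-u)_+^2\bigr]\de u\ge1+3\gamma .
\end{align*}
The limit of $U_P-U^0$ is therefore at least $\hat e(1+3\gamma)-\hat e(1)-12\gamma^2$. This is positive for small $\gamma$. Fix such a $\gamma$ and take $H$ large. \qed

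\end{document}
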